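\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{\indent \bf Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\hv}{{\bf h}}
\newcommand{\vv}{{\bf v}}
\newcommand{\xv}{{\bf x}}
\newcommand{\sv}{{\bf s}}
\newcommand{\zv}{{\bf z}}
\newcommand{\ev}{{\bf e}}
\newcommand{\Id}{{\bf I}}
\newcommand{\herm}{{\sf H}}

\begin{document}

\title{A Short Proof of the Multiuser MIMO Rate Gap Bound with Downlink Training
and Channel State Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider zero-forcing beamforming on a fading MIMO downlink in which all channel
knowledge comes from pilots and feedback. Caire, Jindal, Kobayashi and Ravindran
proved that the ergodic rate lost with respect to ideal channel knowledge is at most
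the logarithm of the ratio between the effective noise power and the thermal noise
power. We prove this theorem, at full strength, by a four-line calculation on the
entropy of the channel output. The calculation uses only that conditioning reduces
entropy and that the Gaussian law maximizes it. The worst-case noise bound, the
conditional interference power, the auxiliary concavity lemma and the Jensen step of
the original proof are all dispensed with.
\end{abstract}

\section{Introduction} \label{intro}

A base station (BS) with $M$ antennas can serve $M$ user terminals (UTs) at once by
zero-forcing (ZF) beamforming, provided that it knows their channels. In practice the
channels are measured by the UTs and reported over a noisy link, and two impairments
follow. The beams leak into each other, and each UT knows the gain of its own beam
only approximately.

The cost of the first impairment was bounded by Jindal \cite{jindal} for quantized
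feedback and perfectly informed receivers. Caire, Jindal, Kobayashi and Ravindran
\cite{cjkr-isit,cjkr} accounted for both. Their main result \cite[Theorem 2]{cjkr}
bounds the {\em rate gap} between ideal and actual ZF in terms of just two second
moments, those of the gain estimation error and of the interference. Their results on
analog, digital and delayed feedback are evaluations of this bound, which has since
been applied to OFDM \cite{ofdm} and to the allocation of training and feedback
resources \cite{kjc}.

The proof in \cite{cjkr} starts from the worst-case uncorrelated noise technique of
\cite{medard,lapidoth-shamai,hassibi}. That technique produces a rate expression
containing the interference power conditioned on the gain estimate, for which no
usable formula is available. The rest of the proof is spent removing this quantity
and passing from the estimated gain back to the true one.

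\subsection{Contributions of this work}

We give a proof of \cite[Theorem 2]{cjkr} in which neither difficulty arises.
\begin{itemize}
\item We expand the mutual information at the channel output instead of the input.
Conditioning the output on the true gain and on the {\em interference sample} yields
exactly the ideal ZF rate. Subtracting the estimated signal from the output yields
exactly the claimed penalty.
\item The proof explains the form of the penalty: it is the capacity of an additive
white Gaussian noise (AWGN) channel whose input is the part of the signal that the UT
cannot reconstruct from its own data symbol and its gain estimate.
\item The same lines apply to any fading law, any gain estimator and any
interference that is independent of the user's own symbol and noise.
\end{itemize}

The method is borrowed from the study of noncoherent single-user channels. Writing a
rate as a coherent rate minus a penalty for channel uncertainty goes back at least to
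Biglieri, Proakis and Shamai \cite{bps}, and was used for pilot-aided transmission by
Jindal, Lozano and Marzetta \cite{jlm}. D\"orpinghaus and Meyr
\cite[Section III]{dm} bound the output entropy by conditioning on the fading, as we
do, and credit the resulting rate bound to Deng and Haimovich. Without interference,
our argument is the one-symbol case of this method.

The closest multiuser results are those of Caire \cite[Lemmas 3 and 4]{caire}, for
block fading without dedicated pilots. They start from the decomposition of \cite{bps},
and the proof of the second lemma also uses a Gaussian bound on the output entropy
given the input. However, both lemmas leave the interference in the coherent term and
invoke worst-case noise there, and the second again contains a conditional
interference power. The difficulty of evaluating that quantity motivated a tighter
bound for the cell-free uplink in \cite[Proposition 1]{cellfree}. We claim no priority
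for the entropy method or for general inequalities of this type. Our contribution is
the direct proof of the theorem of \cite{cjkr}, which we have not found in the
literature.

Section \ref{model.sect} recalls the model. Section \ref{rategap.sect} contains the
theorem, its proof and a comparison with the original argument. Section
\ref{awgn.sect} illustrates the bound with analog feedback, and Section
\ref{conclusions.sect} concludes.

\section{System Model} \label{model.sect}

We follow \cite[Section II]{cjkr}. There are $M$ single-antenna UTs, and UT $k$
observes
\begin{equation}
y_k = \hv_k^\herm \xv + z_k, \qquad k = 1,\ldots,M,
\end{equation}
where $\xv \in \CC^M$ is the BS signal, of average power $P$, and
$z_k \sim \CN(0,N_0)$. The channel vectors $\hv_k \sim \CN({\bf 0},\Id)$ are
independent across UTs. They stay fixed within a frame and form a stationary ergodic
sequence over frames.

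\subsection{Linear beamforming}

Ideal ZF sends the symbol of UT $k$, with power $P/M$, along a unit vector $\vv_k$
determined by, and orthogonal to, $\{\hv_j : j \neq k\}$. The inner product of $\hv_k$
with any unit vector independent of it is $\CN(0,1)$, as one sees by conditioning on
that vector. The ideal ergodic rate is therefore
\begin{equation} \label{ideal}
R_k^{\rm ZF} = \EE\left[\log\left(1 + \frac{|g|^2 P}{N_0 M}\right)\right],
\qquad g \sim \CN(0,1).
\end{equation}

\subsection{Channel state estimation and feedback} \label{fbmodel.sect}

The actual system operates in five phases. All noise terms are independent of each
other and of the channels.
\begin{enumerate}
\item {\bf Common Training}: UT $k$ observes
$\sv_k = \sqrt{\beta_1 P}\,\hv_k + \zv_k$, with $\zv_k \sim \CN({\bf 0},N_0\Id)$.

\item {\bf Channel State Feedback}: The BS obtains a vector $\widehat{\hv}_k$ from the
present or past training observations of UT $k$. The mapping is arbitrary and may be
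random. As in \cite{cjkr}, it acts independently for different UTs.

\item {\bf Beamformer Selection}: The BS picks a unit vector $\widehat{\vv}_k$
determined by, and orthogonal to, $\{\widehat{\hv}_j : j \neq k\}$. Put
$a_{k,j} = \hv_k^\herm \widehat{\vv}_j$. Since $\widehat{\vv}_k$ is independent of
$\hv_k$,
\begin{equation} \label{gain}
a_{k,k} \sim \CN(0,1).
\end{equation}

\item {\bf Dedicated Training}: UT $k$ observes $\Rc_k = \{r_{k,1},\ldots,r_{k,M}\}$,
where $r_{k,j} = \sqrt{\beta_2 P}\,a_{k,j} + z_{k,j}$ and $z_{k,j} \sim \CN(0,N_0)$.
The estimate $\widehat{a}_{k,k} = \frac{\sqrt{\beta_2 P}}{N_0 + \beta_2 P}\,r_{k,k}$
has error $(N_0 a_{k,k} - \sqrt{\beta_2 P}\,z_{k,k})/(N_0 + \beta_2 P)$, so that
\begin{equation} \label{mse}
\sigma_2^2 \triangleq \EE\left[|a_{k,k} - \widehat{a}_{k,k}|^2\right]
= \frac{1}{1 + \beta_2 P/N_0}.
\end{equation}

\item {\bf Data Transmission}: The BS sends $\xv = \sum_j \widehat{\vv}_j u_j$. The
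symbols $u_j$ are i.i.d. $\CN(0,P/M)$, independent of the noise and of everything in
the previous phases. Thus
\begin{equation} \label{rx}
y_k = a_{k,k} u_k + I_k + z_k, \qquad I_k = \sum_{j \neq k} a_{k,j} u_j .
\end{equation}
The interference power $\EE[|I_k|^2] = \frac{P}{M}\sum_{j \neq k}\EE[|a_{k,j}|^2]$ is
finite because $|a_{k,j}| \leq \|\hv_k\|$.
\end{enumerate}
The achievable rate and the rate gap are defined by
\begin{equation}
R_k \triangleq I(u_k; y_k, \Rc_k), \qquad
\Delta R \triangleq R_k^{\rm ZF} - R_k .
\end{equation}

\section{Achievable Rate Bounds} \label{rategap.sect}

We use two textbook properties of the differential entropy $h(\cdot)$ of a complex
random variable $X$ \cite{cover,neeser}. First, conditioning does not increase it,
and it is unchanged when a function of the conditioning variables is added to $X$.
Second,
\begin{equation} \label{maxent}
h(X) \leq \log\left(\pi e\, \EE[|X|^2]\right),
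\end{equation}
with equality if $X$ is zero-mean circularly symmetric Gaussian.

\subsection{Rate gap upper bound}

The following is \cite[Theorem 2]{cjkr}, together with the observation made there that
a single dedicated pilot observation suffices.

\begin{thm} \label{main.thm}
For the system of Section \ref{fbmodel.sect}, with any feedback scheme and at any
signal-to-noise ratio,
\begin{equation} \label{main}
\Delta R \;\leq\; \overline{\Delta R} \;\triangleq\;
\log\left(1 + \sigma_2^2\,\frac{P}{N_0 M} + \frac{\EE[|I_k|^2]}{N_0}\right).
\end{equation}
The bound remains true if $R_k$ is replaced by $I(u_k; y_k, r_{k,k})$.
\end{thm}

{\bf Proof:} Let $r$ denote either $\Rc_k$ or $r_{k,k}$, and write
$y,u,z,a,\widehat{a}$ for $y_k,u_k,z_k,a_{k,k},\widehat{a}_{k,k}$. By construction,
$u$, $z$ and the triple $(a,I_k,r)$ are mutually independent, and $\widehat{a}$ is a
function of $r$. Since $u$ and $z$ have zero mean, the three terms of the residual
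\[
w \triangleq y - \widehat{a}u = (a - \widehat{a})u + I_k + z
\]
are orthogonal, and $\EE[|w|^2] = \sigma_2^2 P/M + \EE[|I_k|^2] + N_0$.
Then\footnote{All entropies here are finite. Each is at least $h(z)$, because $z$ is
independent of the other summands and of the conditioning variables, and each is
bounded above by (\ref{maxent}).}
\begin{align*}
I(u; y, r)
&\overset{\rm (a)}{=} h(y \,|\, r) - h(w \,|\, u, r) \\
&\overset{\rm (b)}{\geq} h(y \,|\, r, a, I_k) - h(w) \\
&\overset{\rm (c)}{\geq}
  \EE\left[\log\left(\pi e\left(N_0 + |a|^2 P/M\right)\right)\right]
  - \log\left(\pi e\, \EE[|w|^2]\right) \\
&\overset{\rm (d)}{=} R_k^{\rm ZF} - \overline{\Delta R}.
\end{align*}
Here (a) holds because $u$ is independent of $r$ and $y - w$ is a function of $(u,r)$.
In (b) we add conditioning to the first entropy and remove it from the second. For
(c), note that given $(r,a,I_k)$ the output $y$ is the constant $I_k$ plus
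$au + z \sim \CN(0, N_0 + |a|^2 P/M)$, and apply (\ref{maxent}) to $w$. Finally, (d)
follows from (\ref{ideal}) and (\ref{gain}) on cancelling $\log(\pi e N_0)$.
\hfill $\square$

\vspace{5pt}
Substituting the interference power gives the form used in applications.

\begin{cor} \label{lower.cor}
The achievable rate satisfies
\begin{equation}
R_k \geq R_k^{\rm ZF} - \log\Bigg(1 + \frac{P}{N_0 M}\bigg(\sigma_2^2
+ \sum_{j \neq k} \EE\left[|\hv_k^\herm \widehat{\vv}_j|^2\right]\bigg)\Bigg).
\end{equation}
\end{cor}

\begin{remark}
Suppose that a genie reveals $a$ and $I_k$ to the UT. The UT can then cancel the
interference and detect coherently, so $I(u;y \,|\, r,a,I_k) = R_k^{\rm ZF}$. With
$r = \Rc_k$, the chain rule gives
\[
\Delta R = I(a,I_k;\, y \,|\, u,r) - I(a,I_k;\, y \,|\, r).
\]
Given $(u,r)$, observing $y$ amounts to observing $(a-\widehat{a})u + I_k$ in the
noise $z$. The first term is therefore at most the capacity of an AWGN channel with
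input power $\sigma_2^2 P/M + \EE[|I_k|^2]$, and this capacity is
$\overline{\Delta R}$. \hfill $\lozenge$
\end{remark}

\begin{remark}
The law of $a$ enters only in step (d). Let $y = au + I_k + z$, where
$u \sim \CN(0,p)$, $z \sim \CN(0,N_0)$ and $(a,I_k,r)$ are mutually independent, and
$a$ and $I_k$ have finite second moments. Steps (a)--(c) show that, for every
square-integrable function $\widehat{a}$ of $r$,
\begin{equation}
I(u;y,r) \geq \EE\left[\log\left(1 + \frac{p|a|^2}{N_0}\right)\right]
- \log\left(1 + \frac{p\,\EE[|a-\widehat{a}|^2] + \EE[|I_k|^2]}{N_0}\right).
\end{equation}
The estimator may be biased, and $a$, $I_k$ and $r$ may depend on each other in any
way. In particular, this covers feedback over a shared uplink that couples the
estimates of different UTs, with the first term evaluated under the actual law of
$a_{k,k}$. \hfill $\lozenge$
\end{remark}

\subsection{Comparison with the original proof}

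The argument of \cite{cjkr} has four stages.
\begin{enumerate}
\item The input $u_k$ is estimated linearly from $y_k$, conditionally on
$\widehat{a}_{k,k}$. Optimizing the estimator and bounding the entropy of its error
gives \cite[Theorem 1]{cjkr}, a rate bound that involves
$\EE[|I_k|^2 \,|\, \widehat{a}_{k,k}]$.
\item The logarithm in that bound is split in two, and the conditional interference
power is dropped from one part.
\item A separate concavity lemma compares the rates associated with
$|\widehat{a}_{k,k}|^2 + \sigma_2^2$ and with $|a_{k,k}|^2$.
\item Jensen's inequality removes the conditioning from the other part.
\end{enumerate}
The third stage can be shortened by applying Jensen's inequality to
$\EE[|a_{k,k}|^2 \,|\, \widehat{a}_{k,k}] = |\widehat{a}_{k,k}|^2 + \sigma_2^2$, but
all four stages remain. The proof above uses only the two entropy properties that
already occur inside the first stage, plus one unconditional second moment. It
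bypasses the intermediate bound \cite[Theorem 1]{cjkr}, which is sharper than
(\ref{main}) but hard to evaluate, and which we neither use nor reprove.

\section{Channel state feedback over an AWGN Channel} \label{awgn.sect}

Theorem \ref{main.thm} depends on the feedback only through
$\EE[|\hv_k^\herm \widehat{\vv}_j|^2]$, so the evaluations of this moment in
\cite{cjkr} carry over unchanged. As an illustration we recall their calculation for
analog feedback.

The BS receives $\sqrt{\beta_{\rm fb}P/(N_0 + \beta_1 P)}\,\sv_k$ in independent
$\CN({\bf 0},N_0\Id)$ noise, and takes $\widehat{\hv}_k$ to be the conditional mean of
$\hv_k$. By joint Gaussianity, the error $\ev_k = \hv_k - \widehat{\hv}_k$ is
independent of all the BS observations and has covariance $\sigma_e^2 \Id$, where
\[
\sigma_e^2 = 1 - \frac{\beta_1 P}{N_0 + \beta_1 P}\cdot
\frac{\beta_{\rm fb} P}{N_0 + \beta_{\rm fb} P}
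\leq \frac{N_0}{P}\left(\frac{1}{\beta_1} + \frac{1}{\beta_{\rm fb}}\right).
\]
For $j \neq k$ we have
$\hv_k^\herm \widehat{\vv}_j = \ev_k^\herm \widehat{\vv}_j$, whose second moment is
$\sigma_e^2$. Corollary \ref{lower.cor} and (\ref{mse}) now give
\begin{equation}
\Delta R \leq
\log\left(1 + \frac{P}{N_0 M}\left(\sigma_2^2 + (M-1)\sigma_e^2\right)\right)
\leq \log\left(1 + \frac{1}{M\beta_2}
+ \frac{M-1}{M}\left(\frac{1}{\beta_1} + \frac{1}{\beta_{\rm fb}}\right)\right).
\end{equation}
This is \cite[Theorem 4]{cjkr} and its consequence: the gap is bounded uniformly in
$P$, so fixed training and feedback lengths preserve the full multiplexing gain.

\section{Conclusions} \label{conclusions.sect}

The rate gap bound of Caire, Jindal, Kobayashi and Ravindran follows from one bound
on each of the two output entropies. The first supplies the ideal ZF rate and the
second supplies the penalty. The statistical dependence between the interference and
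the gain estimate never has to be examined.

\end{document}
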